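\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[A short proof of near-Euclidean rigidity]{The anisotropic Calder\'on problem: a short proof of rigidity near the Euclidean metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

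\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lin and of Stefanov: on a smooth bounded domain in $\R^n$, $n\ge3$, a metric that is close to the Euclidean one and has the Euclidean Dirichlet-to-Neumann map is Euclidean up to a diffeomorphism fixing the boundary. In harmonic coordinates, the corrector of a harmonic exponential is an entire function of the complex frequency with a double zero at the origin. The mean value property on one circle leads to the inequality $\|H\|_{L^2}\le C\|H\|_{L^\infty}\|\nabla H\|_{L^2}$ for the anisotropic part $H$ of the metric, and interpolation gives $H=0$. The proof needs no boundary determination, no Alessandrini identity and no frequency decomposition. It requires smallness of about $\sqrt{n/2}$ derivatives, in place of about $n/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on \cite{Cal80} asked whether the conductivity of a body can be found from voltages and currents on its surface. In the geometric form of his question, $\Omega\subset\R^n$, $n\ge3$, is a smooth bounded connected domain and the unknown is a smooth Riemannian metric $g$ on $\ol\Omega$. The data are the Dirichlet-to-Neumann (DN) map
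\[
\Lambda_gf=\p_{\nu_g}u\big|_{\p\Omega},\qquad\text{where}\quad \Delta_gu=0\ \text{in }\Omega,\quad u|_{\p\Omega}=f\in C^\infty(\p\Omega),
\]
and $\nu_g$ is the outward $g$-unit normal. Pulling $g$ back by a diffeomorphism that fixes each boundary point does not change $\Lambda_g$, so $g$ can be determined at most up to such maps.

Sylvester and Uhlmann \cite{SU87} proved uniqueness for isotropic conductivities. Real analytic metrics were treated in \cite{LU89,LU01}, and certain conformal classes with a product structure in \cite{DKSU09}. Rigidity of the Euclidean metric $e$ among all nearby smooth metrics was proved independently by Lin \cite{Lin26} and by Stefanov. Stefanov's proof now forms Section~2 of his paper with Mu\~noz-Thon \cite{MS26}, which also covers conformally Euclidean backgrounds. The two proofs follow the same plan. They recover the full boundary jet of the metric from the symbol of the DN map and extend the perturbation by zero. They then insert pairs of exponential solutions into an Alessandrini identity to estimate its Fourier transform on a ball, and balance this estimate against a Sobolev tail.

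Uniqueness for arbitrary smooth metrics, even from local data, has since been obtained in \cite{OAI26}. That argument was formalized in \cite{CO26}, and simplified and extended in \cite{CFKU26}. It needs no smallness, but it rests on a continuation theory for mixed Green kernels and is much longer. We use no result from these works. Our purpose is to give an elementary proof of the near-Euclidean theorem.

\para{Main results} Let $x^1,\dots,x^n$ be the Cartesian coordinates, and define $Y=(y^1,\dots,y^n)$ by
\begin{equation}\label{eq:Y}
\Delta_gy^j=0\ \text{in }\Omega,\qquad y^j=x^j\ \text{on }\p\Omega.
\end{equation}

\begin{theorem}[Near-Euclidean rigidity]\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded connected domain. Fix $0<\alpha<1$ and an integer $m\ge2$ with
\begin{equation}\label{eq:m}
2m(m-1)\ge n.
\end{equation}
Then the following holds for some $\varepsilon=\varepsilon(n,\Omega,m,\alpha)>0$. If $g$ is a smooth Riemannian metric on $\ol\Omega$ with
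\[
\|g-e\|_{C^{m,\alpha}(\ol\Omega)}<\varepsilon\qquad\text{and}\qquad\Lambda_g=\Lambda_e,
\]
then $Y$ is a smooth diffeomorphism of $\ol\Omega$ with $Y|_{\p\Omega}=\Id$ and $g=Y^*e$. No other smooth diffeomorphism has these two properties.
\end{theorem}

The integer $m=\lfloor n/2\rfloor+1$ satisfies \eqref{eq:m}. This choice gives \cite[Theorem~1.1]{Lin26}, without the restriction $\alpha>1/2$ imposed there in odd dimensions. One may also take $m=2$ for $n\le4$ and $m=3$ for $n\le12$.

\para{Harmonic coordinates and an a priori inequality} In harmonic coordinates the Laplace equation reads $g^{ij}\p_i\p_ju=0$, with repeated indices summed. We keep it in nondivergence form and multiply it by a positive function so that the coefficient matrix has trace $n$. Theorem~\ref{thm:main} then reduces to the next statement. We write $A:B=A^{ij}B_{ij}$, use the Frobenius norm for matrices, and denote the diameter of $\Omega$ by $L$.

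\begin{theorem}[A priori inequality]\label{thm:apriori}
Let $H\in H^1(\Omega)\cap L^\infty(\Omega)$ be a real symmetric matrix field with $\tr H=0$ and $\|H\|_{L^\infty}\le1/4$. Assume that for every harmonic function $v:\R^n\to\C$ there is $w\in H_0^2(\Omega)$ such that
\begin{equation}\label{eq:hyp}
(I+H):D^2(v+w)=0\quad\text{in }\Omega.
\end{equation}
Then, with a constant $C_n$ depending only on $n$,
\begin{equation}\label{eq:apriori}
\|H\|_{L^2(\Omega)}\le C_nL\,\|H\|_{L^\infty(\Omega)}\|\nabla H\|_{L^2(\Omega)}.
\end{equation}
\end{theorem}

The field $H$ is not required to vanish on $\p\Omega$, which is why we can do without boundary determination. The only information needed at the boundary is that the two unit normals agree in harmonic coordinates, and this follows by applying the DN maps to linear functions. Theorem~\ref{thm:apriori} also yields Lin's theorem on nonsmooth divergence free conductivities; see Corollary~\ref{cor:cond}.

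\para{Complex null vectors and notation} The dot product on $\C^n$ is bilinear, and $|\cdot|$ is the Hermitian norm. A nonzero $\zeta\in\C^n$ is null, that is, $\zeta\cdot\zeta=0$, exactly when $\zeta=\tau(a+\ii b)$ with $\tau>0$ and $a,b\in\R^n$ orthonormal. In that case $e^{\zeta\cdot x}$ and the powers $(\zeta\cdot x)^j$, $j\ge0$, are harmonic. We write $\p_a=a\cdot\nabla$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$. Elements of $H_0^2(\Omega)$ are extended by zero to elements of $H^2(\R^n)$.

\para{Outline of the proof} Write $w[v]$ for the function $w$ in \eqref{eq:hyp}. Let $z=(a+\ii b)\cdot x$ with $a,b$ orthonormal. Since $w[1]=w[z]=0$, we have
\[
e^{-\lambda z}w[e^{\lambda z}]=\tfrac12\lambda^2w[z^2]+O(\lambda^3),
\]
and the left side is entire in $\lambda\in\C$. A Carleman estimate bounds it, together with one directional derivative, by $C|\lambda|\|H\|$. If this bound held for all $\lambda$, Liouville's theorem would give $w[z^2]=0$. It does hold on a circle of radius comparable to $1/\|H\|_{L^\infty}$, and averaging over that circle leads to $\|\nabla w[z^2]\|\le C\|H\|_{L^\infty}\|H\|$. For quadratic $v$, equation \eqref{eq:hyp} expresses the entries of $H$ through $D^2w[v]$, so one integration by parts gives \eqref{eq:apriori}. By interpolation, the right side of \eqref{eq:apriori} is at most $C\|H\|_{C^m}\|H\|$. Hence $H=0$ when $\|H\|_{C^m}$ is small.

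\para{Relation to earlier proofs} From \cite{Lin26,MS26} we take the harmonic gauge, which goes back to \cite{SU91}, the correctors with zero Cauchy data, the absorption of $H$ for $|\zeta|\lesssim1/\|H\|_{L^\infty}$, and the use of interpolation to conclude. The Carleman estimate in Lemma~\ref{lem:carleman} is classical; its proof through the Poincar\'e inequality is found in \cite[Theorem~5.3]{Sal08} and \cite[Section~2]{MS26}. Holomorphy in $\zeta$ combined with Liouville's theorem is a familiar device of the $\ol\p$ method in inverse scattering \cite{BC85,NK87}. The exact reproduction of affine functions, which causes our double zero, is also used in \cite{OAI26,CFKU26}, where it gains two powers of a small radius.

What we add is the mean value estimate of Proposition~\ref{prop:mean} and the resulting inequality \eqref{eq:apriori}. They replace the boundary determination, the smooth extension, the Alessandrini identity, the estimate of the Fourier transform, and the frequency splitting with its choice of cutoff. The correctors are estimated for only one value of $|\zeta|$.

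\para{Organization of the paper} Section~\ref{sec:corr} introduces and bounds the correctors. Section~\ref{sec:mean} contains the mean value argument and the proof of Theorem~\ref{thm:apriori}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:metric}.

\section{The conjugated equation and corrector bounds}\label{sec:corr}

In this section and the next, $H$ satisfies the hypotheses of Theorem~\ref{thm:apriori}. Put
\[
X=\|H\|,\qquad\delta=\|H\|_{L^\infty}\le\tfrac14.
\]
We may assume $\delta>0$.

\para{Correctors} Equation \eqref{eq:hyp} says that
\begin{equation}\label{eq:w}
\Delta w=-H:D^2v-H:D^2w.
\end{equation}
Since $\|D^2w\|=\|\Delta w\|$ on $H_0^2(\Omega)$, it follows that $\|D^2w\|\le\frac13\|D^2v\|$. Thus $w=w[v]$ is determined by $v$. The map $v\mapsto w[v]$ is linear, is bounded for the $H^2(\Omega)$ norm, and vanishes on affine functions. It commutes with complex conjugation because $H$ is real.

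\para{The conjugated equation} For a null vector $\zeta$, set
\[
P_\zeta r=e^{-\zeta\cdot x}\Delta(e^{\zeta\cdot x}r),\qquad
D_\zeta^2r=e^{-\zeta\cdot x}D^2(e^{\zeta\cdot x}r),\qquad
r_\zeta=e^{-\zeta\cdot x}w[e^{\zeta\cdot x}].
\]
Then $r_\zeta\in H_0^2(\Omega)$, and \eqref{eq:w} becomes
\begin{equation}\label{eq:r}
P_\zeta r_\zeta=-H\zeta\cdot\zeta-H:D_\zeta^2r_\zeta.
\end{equation}

\begin{lemma}[Carleman estimate]\label{lem:carleman}
Let $\zeta=\tau(a+\ii b)$ with $\tau>0$ and $a,b$ orthonormal. For all $r\in H_0^2(\Omega)$,
\[
2\tau\|\p_ar\|\le\|P_\zeta r\|,\qquad \|D_\zeta^2r\|\le(1+\tau L)\|P_\zeta r\|.
\]
\end{lemma}

\begin{proof}
The symbol of $P_\zeta$ is
\[
p(\xi)=(\ii\xi+\zeta)\cdot(\ii\xi+\zeta)=\tau^2-|\xi+\tau b|^2+2\ii\tau\,a\cdot\xi.
\]
The first inequality follows from $|\im p|\le|p|$ and Plancherel's theorem. The symbol of $D_\zeta^2$ has norm $|\ii\xi+\zeta|^2=\tau^2+|\xi+\tau b|^2=2\tau^2-\re p$. Hence $\|D_\zeta^2r\|\le\|P_\zeta r\|+2\tau^2\|r\|$. The Poincar\'e inequality on lines parallel to $a$ gives $\|r\|\le L\|\p_ar\|$, so $2\tau^2\|r\|\le\tau L\|P_\zeta r\|$.
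\end{proof}

From now on we fix
\begin{equation}\label{eq:tau}
\tau=\frac1{4L\delta}.
\end{equation}

\begin{proposition}[Corrector bound]\label{prop:corr}
If $\zeta$ is null and $|\re\zeta|=\tau$, then
\[
\|(\zeta+\ol\zeta)\cdot\nabla r_\zeta\|\le4\tau^2X.
\]
\end{proposition}

\begin{proof}
We have $|\zeta|^2=2\tau^2$ and $\delta(1+\tau L)\le1/2$. By \eqref{eq:r} and the second inequality of Lemma~\ref{lem:carleman},
\[
\|P_\zeta r_\zeta\|\le2\tau^2X+\tfrac12\|P_\zeta r_\zeta\|.
\]
Thus $\|P_\zeta r_\zeta\|\le4\tau^2X$, and the first inequality of the lemma finishes the proof.
\end{proof}

\section{The mean value estimate and the a priori inequality}\label{sec:mean}

For orthonormal $a,b\in\R^n$, the polynomial $(a\cdot x)(b\cdot x)$ is harmonic. Denote its corrector by
\[
w_{ab}=w_{ba}=w[(a\cdot x)(b\cdot x)],
\]
and put $E=4X/\tau=16L\delta X$.

\begin{proposition}[Mean value estimate]\label{prop:mean}
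For all orthonormal $a,b$, one has $\|\p_aw_{ab}\|\le E$.
\end{proposition}

\begin{proof}
Let $\omega=a+\ii b$ and $z=\omega\cdot x$. For every $\lambda\in\C$, the power series of $e^{\lambda z}$ converges in $H^2(\Omega)$. Since $v\mapsto w[v]$ is bounded and $w[1]=w[z]=0$,
\[
r_{\lambda\omega}=\lambda^2\rho(\lambda),\qquad\text{where}\quad
\rho(\lambda)=e^{-\lambda z}\sum_{j\ge2}\frac{\lambda^{j-2}}{j!}\,w[z^j]
\]
is an entire function of $\lambda$ with values in $H_0^2(\Omega)$. Consider the entire $L^2(\Omega)$-valued function
\[
F(\lambda)=(\lambda^2\omega+\tau^2\ol\omega)\cdot\nabla\rho(\lambda).
\]
On the circle $|\lambda|=\tau$, the vector $\zeta=\lambda\omega$ is null with $|\re\zeta|=\tau$, and $\tau^2=\lambda\ol\lambda$. On this circle we therefore have
\[
F(\lambda)=\lambda^{-1}(\zeta+\ol\zeta)\cdot\nabla r_\zeta,
\]
and Proposition~\ref{prop:corr} gives $\|F(\lambda)\|\le4\tau X$. Since $F(0)$ is the mean of $F$ over the circle,
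\[
\tfrac12\tau^2\,\|\ol\omega\cdot\nabla w[z^2]\|=\|F(0)\|\le4\tau X.
\]
Finally, $2w_{ab}=\im w[z^2]$, and $|a\cdot\xi|\le|\ol\omega\cdot\xi|$ for $\xi\in\R^n$. By Plancherel's theorem,
\[
2\|\p_aw_{ab}\|\le\|\p_aw[z^2]\|\le\|\ol\omega\cdot\nabla w[z^2]\|\le8X/\tau=2E.\qedhere
\]
\end{proof}

The other derivatives of $w_{ab}$ are recovered by the permutation of indices familiar from the formula for the Christoffel symbols.

\begin{lemma}[Polarization]\label{lem:polar}
For all orthonormal $a,b$, one has $\|\nabla w_{ab}\|\le3\sqrt n\,E$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:mean} bounds both $\p_aw_{ab}$ and $\p_bw_{ab}$ by $E$ in norm. Let $c$ be a unit vector orthogonal to $a$ and $b$, and let $a_\pm=(a\pm b)/\sqrt2$. By linearity,
\[
T_c:=\p_aw_{bc}+\p_bw_{ca}=\p_{a_+}w_{a_+c}-\p_{a_-}w_{a_-c},
\]
so $\|T_c\|\le2E$. The same bound holds for the expressions $T_a$ and $T_b$ obtained by permuting $a,b,c$ cyclically. Since $2\p_cw_{ab}=T_a+T_b-T_c$, we get $\|\p_cw_{ab}\|\le3E$. Now complete $a,b$ to an orthonormal basis and sum the squares.
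\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Let $a,b$ be orthonormal and put $h=Ha\cdot b$. For $v=(a\cdot x)(b\cdot x)$, equation \eqref{eq:hyp} reads $2h=-(I+H):D^2w_{ab}$. Multiply by $h$ and integrate by parts. There is no boundary term, because $\nabla w_{ab}\in H_0^1(\Omega)$. Using $\delta\le1/4$ and Lemma~\ref{lem:polar}, we obtain
\[
2\|h\|^2=\int_\Omega\p_i\bigl(h\,(I+H)^{ij}\bigr)\,\p_jw_{ab}\,dx\le C_n\|\nabla H\|\,E.
\]
The functions $h$ include the entries $H^{ij}$ with $i\ne j$. They also include the differences $\frac12(H^{ii}-H^{jj})$ of diagonal entries, obtained by taking for $a,b$ the normalized sum and difference of two coordinate vectors. As $\tr H=0$, every entry of $H$ is a fixed linear combination of these functions. Hence $X^2\le C_nL\,\delta X\,\|\nabla H\|$, which gives \eqref{eq:apriori}.
\end{proof}

\section{Metric rigidity}\label{sec:metric}

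We use two classical facts about smooth bounded domains. Constants may now depend on $n$, $\Omega$, $m$ and $\alpha$. The first fact is the Schauder estimate \cite[Theorems~6.14 and~6.19]{GT01}: if $f\in C^\infty(\ol\Omega)$ vanishes on $\p\Omega$, then
\begin{equation}\label{eq:schauder}
\|f\|_{C^{m+1,\alpha}}\le C\|\Delta f\|_{C^{m-1,\alpha}}.
\end{equation}
The same theorems show that solutions of the Dirichlet problem for $\Delta_g$ with smooth data are smooth on $\ol\Omega$. The second fact is the Gagliardo--Nirenberg inequality \cite[Lecture~II]{Nir59}, in the two cases
\begin{equation}\label{eq:GN}
\|\nabla f\|\le C\|f\|^{1-\frac1m}\|f\|_{C^m}^{\frac1m},\qquad
\|f\|_{L^\infty}\le C\|f\|^{\theta}\|f\|_{C^m}^{1-\theta},\quad\theta=\frac{2m}{2m+n},
\end{equation}
valid for all $f\in C^m(\ol\Omega)$. Condition \eqref{eq:m} says that $\theta\ge1/m$. Since $\|f\|\le C\|f\|_{C^m}$, we may replace $\theta$ by $1/m$. Multiplying the two inequalities then gives, for scalar or matrix valued $f$,
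\begin{equation}\label{eq:product}
\|f\|_{L^\infty}\|\nabla f\|\le C\|f\|_{C^m}\|f\|.
\end{equation}

\subsection{The harmonic gauge}

Versions of the next lemma appear in \cite{Lin26,MS26}. As in \cite{MS26}, we obtain bijectivity from the contraction principle.

\begin{lemma}[Global harmonic coordinates]\label{lem:gauge}
If $\|g-e\|_{C^{m,\alpha}}<\varepsilon$ and $\varepsilon$ is small enough, then the map $Y$ in \eqref{eq:Y} is a smooth diffeomorphism of $\ol\Omega$, and $\wt g=Y_*g$ satisfies $\|\wt g^{-1}-I\|_{C^m}\le C\varepsilon$.
\end{lemma}

\begin{proof}
The map $V=Y-\Id$ vanishes on $\p\Omega$ and satisfies $\Delta V=(\Delta-\Delta_g)Y$. The coefficients of $\Delta-\Delta_g$ are $O(\varepsilon)$ in $C^{m-1,\alpha}$. Thus \eqref{eq:schauder} gives $\|V\|_{C^{m+1,\alpha}}\le C\varepsilon(1+\|V\|_{C^{m+1,\alpha}})$. For small $\varepsilon$ we get $\|V\|_{C^{m+1,\alpha}}\le C\varepsilon$ and $|DV|\le1/2$.

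Because $V|_{\p\Omega}=0$, the extension of $V$ by zero is $\frac12$-Lipschitz on $\R^n$. By the contraction principle, $\Id+V$ is a bijection of $\R^n$ with Lipschitz inverse. It is the identity outside $\Omega$, so it maps $\Omega$ onto $\Omega$. By the inverse function theorem, $Y^{-1}$ is smooth in $\Omega$ and $D(Y^{-1})=(DY)^{-1}\circ Y^{-1}$. Differentiating this formula shows that $Y^{-1}$ is smooth on $\ol\Omega$, with $\|Y^{-1}\|_{C^m}\le C$. The last assertion follows from $\wt g^{-1}=(DY\,g^{-1}DY^T)\circ Y^{-1}$ and the chain rule.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $Y$ is an isometry from $g$ to $\wt g$ that fixes $\p\Omega$ pointwise. Hence $\Lambda_{\wt g}=\Lambda_g=\Lambda_e$ and $\Delta_{\wt g}x^j=0$. The coefficient of $\p_j$ in $\Delta_{\wt g}$ is $\Delta_{\wt g}x^j$, so $\Delta_{\wt g}=\wt g^{-1}:D^2$. Moreover, the unit normals of $\wt g$ and $e$ are the same vector $\nu$, because
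\begin{equation}\label{eq:normal}
\nu_{\wt g}^j=\p_{\nu_{\wt g}}x^j=\Lambda_{\wt g}(x^j|_{\p\Omega})=\Lambda_e(x^j|_{\p\Omega})=\nu_e^j.
\end{equation}

Define
\[
H=\frac{n\,\wt g^{-1}}{\tr\wt g^{-1}}-I.
\]
Then $\tr H=0$, and $\|H\|_{C^m}\le C\varepsilon$ by Lemma~\ref{lem:gauge}. In particular $\|H\|_{L^\infty}\le1/4$ for small $\varepsilon$. Given a harmonic function $v$ on $\R^n$, let $u$ be the $\wt g$-harmonic function with $u=v$ on $\p\Omega$. By \eqref{eq:normal} and the equality of the DN maps, $\p_\nu u=\p_\nu v$ on $\p\Omega$. So $w=u-v$ lies in $H_0^2(\Omega)$, and it solves \eqref{eq:hyp}. Theorem~\ref{thm:apriori} and \eqref{eq:product} now give
\[
\|H\|\le C\|H\|_{L^\infty}\|\nabla H\|\le C\varepsilon\|H\|.
\]
Hence $H=0$ if $\varepsilon$ is small enough.

It follows that $\wt g=\gamma e$ for a smooth function $\gamma>0$, and
\[
0=\Delta_{\wt g}x^j=\gamma^{-n/2}\,\p_j\bigl(\gamma^{n/2-1}\bigr),\qquad1\le j\le n.
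\]
As $n\ge3$ and $\Omega$ is connected, $\gamma$ is constant. The vector $\nu$ has length one in both metrics, so $\gamma=1$. Therefore $g=Y^*e$.

If $\Phi$ is any diffeomorphism with $\Phi|_{\p\Omega}=\Id$ and $g=\Phi^*e$, then its components solve \eqref{eq:Y}. Thus $\Phi=Y$.
\end{proof}

\subsection{Divergence free conductivities}

We close by recovering \cite[Theorem~1.2]{Lin26}, which was not needed above. For a conductivity matrix $A$, let $\Lambda_A$ denote the weak DN map of $\diver(A\nabla u)=0$, given by $\langle\Lambda_A(u|_{\p\Omega}),\varphi|_{\p\Omega}\rangle=\int_\Omega A\nabla u\cdot\nabla\varphi\,dx$.

\begin{corollary}[Rigidity of conductivities]\label{cor:cond}
Let $s=n/2+1$. There is $\varepsilon_0=\varepsilon_0(n,\Omega)>0$ such that the following holds. If $B\in H^s(\R^n)$ is a real symmetric matrix field supported in $\ol\Omega$, with $\p_iB^{ij}=0$, $\|B\|_{H^s}<\varepsilon_0$ and $\Lambda_{I+B}=\Lambda_I$, then $B=0$.
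\end{corollary}

\begin{proof}
Put $A=I+B$ and note that $\|B\|_{L^\infty}\le C\varepsilon_0$. Given $v$ harmonic on $\R^n$, let $w\in H_0^1(\Omega)$ solve $\diver(A\nabla(v+w))=0$ in $\Omega$. Since the DN maps agree, the zero extension of $w$ solves the same equation in a fixed ball $U\supset\ol\Omega$. On $H^2(U)$ we have $\diver(A\nabla\,\cdot\,)=A:D^2$. This operator is a small perturbation of $\Delta$, so it maps $H^2(U)\cap H_0^1(U)$ onto $L^2(U)$. By uniqueness of weak solutions, $w\in H^2(U)$, and hence $w\in H_0^2(\Omega)$.

Theorem~\ref{thm:apriori} therefore applies to $H=nA/\tr A-I$. Since $H^s(\R^n)$ is an algebra, $M=\|H\|_{H^s}\le C\varepsilon_0$. Rescaling the Sobolev embedding gives $\|H\|_{L^\infty}\le C\|H\|^{1/s}M^{1-1/s}$, and H\"older's inequality in the Fourier variable gives $\|\nabla H\|\le C\|H\|^{1-1/s}M^{1/s}$. So \eqref{eq:apriori} yields $\|H\|\le C\varepsilon_0\|H\|$, and $H=0$ for small $\varepsilon_0$. Then $B=\beta I$ with $\nabla\beta=0$ and $\beta$ compactly supported, so $B=0$.
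\end{proof}

\end{document}
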